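# Sharp Hardy–Littlewood–Sobolev inequalities on $p$-adic flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a nonarchimedean local field. We determine the exact $L^p\to L^{p'}$ norm, $p=2/(1+s)$, of the standard intertwining operator of the spherical principal series $I(s\rho)$ of $\mathrm{GL}(n,F)$. We do so for every $n$ and every $s>0$ for which $I(s\rho)$ lies in the complementary series. The norm is the Gindikin–Karpelevich constant, and the extremal functions are the multiples of the translates of the spherical vector. We solve the same problem on the boundary of every thick biregular tree, hence for all groups of $F$-rank one. There we treat all exponents, including those for which the inequality is reversed, and only the vertices of larger valency give extremal functions. The passage from rank one to $\mathrm{GL}(n)$ rests on a sharp bound for integration over the lines of a $p$-adic projective space.

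## Introduction

Let $F$ be a nonarchimedean local field, $R$ its ring of integers, and $q$ the order of its residue field. Put $G=\mathrm{GL}(n,F)$ and $K=\mathrm{GL}(n,R)$. Let $X$ be the space of flags $E=(E_1\subset\dots\subset E_{n-1})$ in $F^n$, with its $K$-invariant probability measure $dE$. For two flags put
$$\Delta(E,E')=\prod_{i=1}^{n-1}|\det(e_1,\dots,e_i,e'_1,\dots,e'_{n-i})|,$$
where $e_1,\dots,e_i$ and $e'_1,\dots,e'_{n-i}$ are $R$-bases of $E_i\cap R^n$ and $E'_{n-i}\cap R^n$. For $s>0$ the standard intertwining operator from $I(s\rho)$ to $I(-s\rho)$ is
$$A_sf(E)=\int_X\Delta(E,E')^{s-1}f(E')\,dE'.$$
If $s<1$, then $G$ preserves the $L^p$-norm on the source and the $L^{p'}$-norm on the target, where $p=2/(1+s)$ and $p'=2/(1-s)$. The boundedness of $A_s$ for these norms is the Hardy–Littlewood–Sobolev inequality of $X$. One asks for its best constant.

For the real groups $\mathrm{SO}(n,1)$ this question was answered by Lieb [L], and for $\mathrm{SU}(n,1)$ by Frank and Lieb [FL]. Christ, Liu and Zhang [CLZ] treated the other real groups of rank one for part of the exponents. Dou and Zhu [DZ] proved the reversed inequality on the sphere. Over a nonarchimedean field the inequality for Riesz potentials is classical (see Taibleson [Ta]), but we are not aware of a published determination of the best constant.

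*We show that for $0<s\le1/(n-1)$, $s<1$, the norm of $A_s$ is its value on the constant function,*
$$C_n(s)=\prod_{j=1}^{n}\frac{1-q^{-1}}{1-q^{-j}}\ \prod_{j=1}^{n-1}\left(\frac{1-q^{-1-js}}{1-q^{-js}}\right)^{n-j},$$
*and that it is attained only at the multiples of the $G$-translates of that function* (Theorem III). The interval $0<s<1/(n-1)$ is the part of the ray $s\rho$ which lies in the complementary series. There is no restriction on $q$ or on the characteristic of $F$.

The flag variety of a simple group of $F$-rank one is the boundary of a biregular tree (see Tits [T]). The two types of vertices give two candidates for an extremal function. *For every $s>0$, $s\ne1$, we prove that the extremal functions are exactly those attached to the vertices of larger valency* (Theorem I). For $s>1$ the inequality is reversed.

The proof in rank one uses no rearrangement. We look for an extremal function among those of a fixed finite level. Wherever it is not constant, the Euler–Lagrange equation produces an unstable direction, and the second variation leaves room for only one of these. The second variation was applied to inequalities of this type in [FL]. Comparing a secant with a tangent, in order to deduce symmetry from a bound on the Morse index, is an idea of Pacella [P].

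The reversed inequality implies that *integration over the lines of $\mathbb P(F^m)$ has norm one from $L^{m/2}$ to $L^m$* (Theorem II). This deduction is the argument of Busemann [B], as extended by Grinberg [G]. For the real $k$-plane transform see Drouot [D].

Finally we write $A_s$ as a product of operators of rank one, and follow a mixed norm through the factors. Mixed norms on principal series go back to Cowling [Co]. The new point is that, by Theorem II, each factor exchanges two adjacent exponents $p$ and $p'$ with no loss in the constant.

Our argument does not reach the range $1/(n-1)<s<1$ when $n\ge3$, where some of the factors have kernels of positive exponent. Nor does it treat other groups of higher rank.

## Trees

Consider a tree whose vertices are of types $0$ and $1$, adjacent vertices having different types. A vertex of type $i$ has $q_i+1$ neighbours, where $q_0\ge q_1\ge2$. Write $q_v=q_i$ if $v$ has type $i$, and put $Q=(q_0q_1)^{1/2}$.

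Let $\Omega$ be the space of ends. For adjacent $v,w$, the *branch* $\Omega(v,w)$ at $v$ consists of the ends whose ray from $v$ passes through $w$. Let $\nu_v$ be the law of the end of a uniformly random ray from $v$. Put $d_v(x,y)=Q^{-k}$ if the rays from $v$ to $x$ and $y$ have exactly $k$ edges in common.

Put $M_v=q_v^{1/2}+q_v^{-1/2}$ and $\mu_v=M_v\nu_v$, so that each branch at $v$ has $\mu_v$-measure $q_v^{-1/2}$. Write $P_{vw}=d\mu_w/d\mu_v$. For adjacent $v,w$ this function is $Q$ on $\Omega(v,w)$ and $Q^{-1}$ on the complement. Hence for all $v,w$,
$$d_w(x,y)^2=d_v(x,y)^2P_{vw}(x)P_{vw}(y).$$

Fix $s>0$, $s\ne1$. Put $p=2/(1+s)$, and let $\varepsilon$ be the sign of $1-s$. Then $p<2$, and $p-1$ has sign $\varepsilon$. A *density* $f$ is a family of functions $f_v$ on $\Omega$ with $f_w=f_vP_{vw}^{-1/p}$. The quantities
$$\|f\|^p=\int|f_v|^p\,d\mu_v,\qquad J(f,g)=\iint f_v(x)g_v(y)\,d_v(x,y)^{s-1}\,d\mu_v(x)\,d\mu_v(y)$$
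do not depend on $v$. Put $r(f)=J(f,f)/\|f\|^2$.

Let $\mathbf 1_v$ be the density whose $v$-component is $1$. Put $c_v=\int d_v(x,y)^{s-1}d\nu_v(y)$, which does not depend on $x$. Then $r(\mathbf 1_v)=M_v^{1-s}c_v$. We write $c_i$ and $r_i$ for $c_v$ and $r(\mathbf 1_v)$ when $v$ has type $i$.

**1. Proposition.** *Write $q_0=e^{2(\alpha+\beta)}$ and $q_1=e^{2(\alpha-\beta)}$. Then*
$$c_0=\frac{\cosh(s\alpha+\beta)}{\cosh(\alpha+\beta)}\cdot\frac{\sinh((1+s)\alpha)}{\sinh(2s\alpha)},$$
*and $c_1$ is obtained on replacing $\beta$ by $-\beta$. Moreover:*

(i) $\varepsilon\,((2-p)c_0-1)<0$;

(ii) $\varepsilon\,(r_0-r_1)>0$ *if* $q_0>q_1$.

*Proof.* Put $z=Q^{1-s}$, and let $w$ be adjacent to $v$. The sets $\{y;\ d_v(x,y)\le Q^{-k}\}$, $k=1,2,3,\dots$, have $\nu_v$-measures $(q_v+1)^{-1}$ times $1,\ q_w^{-1},\ Q^{-2},\ Q^{-2}q_w^{-1},\dots$. Summing over $k$ gives
$$c_v=1+\frac{(z-1)(1+z/q_w)}{(q_v+1)(1-z^2/Q^2)}=\frac{(q_v+z)(1-z/Q^2)}{(q_v+1)(1-z^2/Q^2)},$$
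which is the stated formula.

For (i), note that $\partial\log c_0/\partial\beta=\tanh(s\alpha+\beta)-\tanh(\alpha+\beta)$ has sign $-\varepsilon$. Comparing with $\beta=0$, and using the strict concavity of $\tanh$ on $[0,\infty)$, we get
$$\varepsilon c_0\le\frac\varepsilon2\left(1+\frac{\tanh\alpha}{\tanh s\alpha}\right)<\frac\varepsilon2\left(1+\frac1s\right)=\frac{\varepsilon}{2-p}.$$

For (ii), put $H(s)=\log\cosh(s\alpha+\beta)-\log\cosh(s\alpha-\beta)$. Then $\log(r_0/r_1)=H(s)-sH(1)$. We have $H(0)=0$, and $H''<0$ on $(0,\infty)$ when $\beta>0$. So $H(s)-sH(1)$ has sign $\varepsilon$. $\square$

For $\mathrm{GL}(2,F)$ we have $q_0=q_1=q$ and $\Omega=\mathbb P(F^2)$. The vertices are the homothety classes of lattices, and the $\nu_v$ are the translates of the $\mathrm{GL}(2,R)$-invariant probability measure. At the class of $R^2$ the distance is $d(x,y)=\|x\wedge y\|$, where $x$ and $y$ are represented by primitive vectors. The same formula defines $d$ on $\mathbb P(F^m)$.

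## Intertwining operators

Put $\rho_i=(n+1)/2-i$. For $\lambda\in\mathbb R^n$, let $I(\lambda)$ be the space of functions on $G$ with $f(gb)=f(g)\prod_i|b_{ii}|^{-\lambda_i-\rho_i}$ for upper triangular $b$. Restriction to $K$ identifies these with functions on $X$. The group $G$ acts by left translation, and $f\mapsto\int_Xf\,dE$ is invariant on $I(\rho)$. This gives the invariance of the two norms mentioned in the introduction.

Let $N$ be the upper unipotent subgroup, $u_i(t)$ its simple root subgroups, $w_i$ the simple reflections, and $w_0$ the longest permutation. Define
$$B_if(g)=\int_Ff(gu_i(t)w_i)\,dt,\qquad Bf(g)=\int_Nf(guw_0)\,du.$$
These commute with $G$, and map $I(\lambda)$ to $I(w_i\lambda)$ and to $I(w_0\lambda)$ respectively.

We use two standard facts, valid for $\lambda_1>\dots>\lambda_n$ (Casselman [C], §3). First, $B$ is the product of the $B_i$ along any reduced expression of $w_0$. This is an instance of Fubini's theorem, so it holds for all measurable $f\ge0$. Second, when $R$ and $N(R)$ have volume one, $B$ maps the function $1$ on $X$ to the constant
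$$\prod_{i<j}\frac{1-q^{-1-\lambda_i+\lambda_j}}{1-q^{-\lambda_i+\lambda_j}}.$$

Every subquotient of $F^n$ inherits a lattice from $R^n$. Hence its projective space carries a distance and a probability measure. All integrals and norms on spaces of subspaces will refer to these probability measures.

The flags which agree with $E$ except in the $i$-th place form the projective line $\mathbb P(E_{i+1}/E_{i-1})$. Put
$$T_if(E)=\text{const}\cdot\int_{\mathbb P(E_{i+1}/E_{i-1})}d(E_i,E_i')^{(n-i)s-1}f(E')\,dE_i',$$
with the constant chosen so that $T_i1=1$.

**2. Proposition.** *We have $A_s1=C_n(s)$. The operator $\mathcal A=A_s/C_n(s)$ intertwines $I(s\rho)$ and $I(-s\rho)$, and*
$$\mathcal A=T_{n-1}\cdots T_2T_1\,\mathcal A'.$$
*Here $\mathcal A'$ keeps $E_1$ fixed and acts on the flags of $F^n/E_1$ as the operator $\mathcal A$ of $\mathrm{GL}(n-1,F)$, with the same $s$.*

*Proof.* Let $g\in K$ represent $E$. Write $guw_0=kb$ with $k\in K$, and let $E'$ be the flag of $k$. The $(n-j)$-th factor of $\Delta(E,E')$ is $|b_{11}\cdots b_{jj}|^{-1}$. Hence $f(guw_0)=f(E')\Delta(E,E')^{1+s}$ for $f\in I(s\rho)$.

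The measure $dE'$ is a constant multiple of $\Delta(E,E')^2du$. So $B$ is $A_s$ times a constant independent of $s$. Since $A_11=1$, the value of $B1$ gives $A_s1=C_n(s)$.

The same computation in $\mathrm{GL}(2,F)$ shows that $B_i$ acts on $I(\lambda)$ along the line $\mathbb P(E_{i+1}/E_{i-1})$, by a multiple of the kernel $d^{\lambda_i-\lambda_{i+1}-1}$.

Now take $\lambda=s\rho$. First reverse the last $n-1$ entries, which gives a multiple of $\mathcal A'$ and the parameter $(\lambda_1,\lambda_n,\dots,\lambda_2)$. Then move $\lambda_1$ to the last place. At the $i$-th step it passes $\lambda_{n+1-i}$, and $\lambda_1-\lambda_{n+1-i}=(n-i)s$. This proves the factorization up to a scalar, and both sides fix $1$. $\square$

## The inequality in rank one

**I. Theorem.** *Let $o$ be a vertex of type $0$, and let $f\ge0$ be a function on $\Omega$ with $0<\int f^pd\nu_o<\infty$. If $0<s<1$, then*
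$$\iint f(x)f(y)\,d_o(x,y)^{s-1}d\nu_o(x)\,d\nu_o(y)\le c_0\left(\int f^p\,d\nu_o\right)^{2/p}.$$
*If $s>1$, the reverse inequality holds. In both cases there is equality if and only if $f^p\nu_o$ is a multiple of $\nu_v$ for a vertex $v$ with $q_v=q_0$.*

In terms of densities the inequality says that $\varepsilon r(f)\le\varepsilon r_0$. We begin with densities of finite level.

Let $S$ be a finite subtree. Its *cells* are the branches $\Omega(v,w)$ with $v\in S$ and $w\notin S$. They partition $\Omega$. Let $V_S$ be the space of real densities $f$ such that $f_v$ is constant on each cell at $v$, for each $v\in S$. If $S'\subset S$, then $V_{S'}\subset V_S$.

Call $f$ *extremal in* $V_S$ if it maximizes $\varepsilon r$ among the nonzero nonnegative elements of $V_S$. Such $f$ exist by compactness. Call a cell at $v$ *raised* if $f_v$ is larger on it than on some other cell at $v$.

Put $U_v(x)=\int f_v(y)d_v(x,y)^{s-1}d\mu_v(y)$. If $f_v$ has the constant value $a$ on a branch at $v$, then for $x$ in that branch
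$$U_v(x)=\int f_v\,d\mu_v+\theta_va,\qquad\theta_v=M_v(c_v-1).\tag{1}$$
Indeed, $d_v(x,y)=1$ for $y$ outside the branch.

**I.1. Lemma.** *If $f$ is extremal in $V_S$, then $f>0$, and at most one cell is raised.*

*Proof.* Suppose that $f$ vanishes on a cell, and give it the small value $t$ there. Then $J(f,f)$ increases by a quantity of exact order $t$, and $\|f\|^2$ by one of exact order $t^p$. As $p-1$ has sign $\varepsilon$, this increases $\varepsilon r$. Hence $f>0$.

Put $\kappa=J(f,f)/\|f\|^p$. By (1), $U_v$ is constant on each cell at $v$. So the vanishing of the first variation gives
$$U_v=\kappa f_v^{\,p-1}.\tag{2}$$
Define a symmetric form on $V_S$ by
$$W(h,h')=J(h,h')-(p-1)\kappa\int f_v^{\,p-2}h_vh'_v\,d\mu_v.$$
It does not depend on $v$. Let $V^0$ be the hyperplane $\int f_v^{p-1}h_v\,d\mu_v=0$. For $h\in V^0$ we have
$$r(f+th)=r(f)+t^2\,W(h,h)/\|f\|^2+O(t^3).\tag{3}$$
Hence $\varepsilon W(h,h)\le0$ on $V^0$. By (2), $f$ is $W$-orthogonal to $V^0$, and $W(f,f)=(2-p)J(f,f)>0$. Therefore:

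- if $s<1$, then $W$ is not positive definite on any plane;
- if $s>1$, then $W$ is positive semidefinite on $V_S$.

Let $D$ be a raised cell at $v$. Let $a$ be the value of $f_v$ on $D$, and $b<a$ its value on another cell at $v$. Subtracting the equations (2) on these two cells, and using (1), we get
$$\theta_v=\kappa\,\frac{a^{p-1}-b^{p-1}}{a-b}=(p-1)\kapp\,\xi^{p-2}\quad\text{for some }b<\xi<a.$$
Since $p<2$, the number $\theta_v-(p-1)\kappa a^{p-2}$ has sign $\varepsilon$. Let $h$ be the density with $h_v=1_D/\mu_v(D)$. By (1), applied to $h$,
$$W(h,h)=1+\frac{\theta_v-(p-1)\kappa a^{p-2}}{\mu_v(D)}=1+\varepsilon\eta,\qquad\eta>0.$$

Suppose that there is a second raised cell $D'$, at a vertex $v'$ whose distance from $v$ is $k\ge0$. Define $h'$ and $\eta'$ in the same way. We have $d_v=1$ on $D\times D'$, and $P_{vv'}=Q^k$ on $D'$. As $D$ and $D'$ are disjoint,
$$W(h,h')=J(h,h')=Q^{k(1/p-1)}=Q^{k(s-1)/2}.$$
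If $s<1$, this lies in $(0,1]$, so $W$ is positive definite on the span of $h$ and $h'$. If $s>1$, it is at least $1$, so $W(h-h',h-h')\le-\eta-\eta'<0$. Both are impossible. $\square$

**I.2. Lemma.** *Let $S$ be a ball of odd radius about $o$. Every $f$ which is extremal in $V_S$ is a multiple of some $\mathbf 1_v$ with $q_v=q_0$.*

*Proof.* Let $S'\subset S$ be a minimal subtree with $f\in V_{S'}$. Then $f$ is extremal in $V_{S'}$. If $S'$ has more than one vertex, it has two leaves. Each leaf carries a raised cell, since otherwise it could be removed. This contradicts Lemma I.1, so $S'$ is a single vertex $u$.

At most one branch at $u$ is raised. Hence $f_u$ is constant on each of the two sides of some edge at $u$. Let $v$ and $w$ be the endpoints of this edge, of types $1$ and $0$. Since the radius of $S$ is odd, $v\in S$. So $f$ is extremal in $V_{\{v\}}$.

For $a>0$, let $f^{(a)}$ be the density whose $v$-component is $a$ on $\Omega(v,w)$ and $1$ elsewhere. After scaling, $f=f^{(a_*)}$ for some $a_*$. As $q_v\ge2$, Lemma I.1 gives $a_*\ge1$.

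A number $a$ is a critical point of $a\mapsto r(f^{(a)})$ exactly when $U_v$ is proportional to $(f^{(a)}_v)^{p-1}$. With $\gamma=q_v^{-1/2}$, formula (1) turns this condition into
$$\gamma a^p+(\gamma q_v+\theta_v)a^{p-1}-(\gamma+\theta_v)a-\gamma q_v=0.$$
The four exponents are distinct. By Rolle's theorem there are at most three positive solutions. Two of them are $a=1$ and $a=a_0=Q^{2/p}$, for which $f^{(a)}$ is a multiple of $\mathbf 1_v$ and of $\mathbf 1_w$.

At the density $\mathbf 1_w$ we have $\kappa=M_wc_0$. So for $h\in V_{\{w\}}$ with $\int h_w\,d\mu_w=0$, formula (1) gives
$$W(h,h)=M_w\,((2-p)c_0-1)\int h_w^2\,d\mu_w.$$
By (3) and Proposition 1(i), $a_0$ is a strict local maximum of $\varepsilon r(f^{(a)})$.

Suppose that $a_*$ is different from $1$ and $a_0$. Then there is a local minimum strictly between $a_0$ and $a_*$. It is larger than $1$, so it is a fourth critical point, which is impossible. Hence $f$ is a multiple of $\mathbf 1_v$ or of $\mathbf 1_w$. By Proposition 1(ii), the first case can occur only if $q_0=q_1$. $\square$

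*Proof of Theorem I.* A locally constant density lies in $V_S$ for every large ball $S$. So Lemma I.2 gives the inequality for locally constant $f$, with its cases of equality. The inequality extends to bounded $f$ by conditional expectations and dominated convergence, and to all $f\ge0$ by monotone convergence.

It remains to show that a function $f$ which gives equality is locally constant. Put $U(x)=\int f(y)d_o(x,y)^{s-1}d\nu_o(y)$. For a small ball $D\subset\Omega$, let $\Gamma_D$ be the group of automorphisms of the tree which fix $o$ and all ends outside $D$. It is compact and transitive on $D$, and it preserves $d_o$ and $\nu_o$. In both cases below we obtain $U=\kappa f^{p-1}$ with $\kappa>0$. It then suffices to show that $U\circ g=U$ for all $g\in\Gamma_D$, once $D$ is small enough.

*Case of $s<1$.* The kernel $d_o^{s-1}$ is a positive combination of the kernels $1_D(x)1_D(y)$, where $D$ ranges over all balls. So it is positive definite. By the Cauchy–Schwarz inequality,
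$$\iint f_1(x)f_2(y)\,d_o(x,y)^{s-1}d\nu_o(x)\,d\nu_o(y)\le c_0\|f_1\|_p\|f_2\|_p\qquad(f_1,f_2\ge0).\tag{4}$$
The first variation gives $U=\kappa f^{p-1}$, that is, $f=(U/\kappa)^{p'-1}$. The function $f-f\circ g$ is supported on $D$, and it is bounded by a constant times $\max(U,U\circ g)^{p'-2}\,|U-U\circ g|$. By (4) and Hölder's inequality,
$$\|U-U\circ g\|_{p'}\le C\,\|U1_D\|_{p'}^{\,p'-2}\,\|U-U\circ g\|_{p'},$$
with $C$ independent of $D$ and $g$. For small $D$ this forces $U\circ g=U$.

*Case of $s>1$.* The function $U$ is finite at two distinct points, so $f$ is integrable. Hence $U$ is continuous and positive. As at the start of the proof of Lemma I.1, $f>0$ almost everywhere. The variations $f(1+th)$, with $h$ bounded, give $U=\kappa f^{p-1}$. Thus $f$ is a Lipschitz function of $U$. Since the kernel is at most $1$,
$$\|U-U\circ g\|_\infty\le C\,\nu_o(D)\,\|U-U\circ g\|_\infty.$$
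Again $U\circ g=U$ for small $D$. $\square$

## The inequality for lines

Let $m\ge3$. Put $\mathbb P=\mathbb P(F^m)$, and let $Y$ be the space of lines in $\mathbb P$. For a function $\varphi$ on $\mathbb P$, let $\mathcal R\varphi(\ell)$ be its mean over the line $\ell$.

**II. Theorem.** *For $0\le\varphi\in L^{m/2}(\mathbb P)$ we have*
$$\|\mathcal R\varphi\|_{L^m(Y)}\le\|\varphi\|_{L^{m/2}(\mathbb P)}.$$
*There is equality if and only if $\varphi^{m/2}dx$ is a multiple of a $\mathrm{GL}(m,F)$-translate of $dx$.*

We need the distribution of two random points on the line through them.

**II.1. Lemma.** *Put $c=\iint d(x,y)^{m-2}dx\,dy$, the integral being over $\mathbb P(F^2)^2$. For $h\ge0$ on $\mathbb P\times\mathbb P$,*
$$\iint_{\mathbb P\times\mathbb P}h\,dx\,dy=c^{-1}\int_Y\iint_{\ell\times\ell}h(x,y)\,d(x,y)^{m-2}\,dx\,dy\,d\ell.$$

*Proof.* Both sides define $\mathrm{GL}(m,R)$-invariant probability measures which give no mass to the diagonal. The other orbits are the sets $d=q^{-k}$, $k\ge0$.

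Put $[m]=(q^m-1)/(q-1)$. On the left, the mass of the $k$-th orbit is $q[m-1]/[m]$ if $k=0$, and $(q-1)q^{-k(m-1)}[m-1]/[m]$ if $k\ge1$. The quotient of this by the corresponding number for $m=2$ is $q^{-k(m-2)}$ times a constant independent of $k$. $\square$

*Proof of Theorem II.* Put $f=\varphi^{m/2}$. On each line apply Theorem I with $s=m-1>1$, so that $p=2/m$ and $c_0=c$. By Lemma II.1,
$$\Big(\int_{\mathbb P}f\Big)^2=c^{-1}\int_Y\iint_{\ell\times\ell}f(x)f(y)\,d(x,y)^{m-2}\ge\int_Y\Big(\int_\ell f^{2/m}\Big)^m d\ell.$$
This is the required inequality.

Extend $\varphi$ from the primitive vectors to $F^m-\{0\}$ by $\varphi(tx)=|t|^{-2}\varphi(x)$. For a lattice $\Lambda$, let $\|\cdot\|_\Lambda$ be the norm with unit ball $\Lambda$ and nonzero values in $q^{\mathbb Z}$. The condition in the theorem says that $\varphi$ is a multiple of $\|\cdot\|_\Lambda^{-2}$ for some $\Lambda$. By Theorem I, there is equality exactly when the restriction of $\varphi$ to almost every plane has this form. So the condition is sufficient.

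Conversely, assume equality and $\varphi\ne0$. For almost all pairs $(x,y)$, the numbers $\varphi(x)$ and $\varphi(y)$ are both zero or both positive. So $\varphi>0$ almost everywhere. Put $\psi=\varphi^{-1/2}$. For almost all $(x,y)\in F^m\times F^m$ we have
$$\psi(x)/\psi(y)\in q^{\mathbb Z},\qquad\psi(x+y)\le\max(\psi(x),\psi(y)).$$

Scale $\psi$ so that its values lie in $q^{\mathbb Z}$ almost everywhere, and put $L=\{\psi\le1\}$. The volume $|L|$ is proportional to $\int_{\mathbb P}\varphi^{m/2}$, so it is finite and positive. The convolution $1_L*1_L$ vanishes almost everywhere off $L$, is at most $|L|$, and has integral $|L|^2$. Hence $1_L/|L|$ is an idempotent probability density.

It follows that $L$ coincides, up to a null set, with a compact open subgroup $\Lambda$ of $F^m$. By the homogeneity of $\psi$, this subgroup is a lattice, and $\psi=\|\cdot\|_\Lambda$ almost everywhere. $\square$

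## The inequality for flags

**III. Theorem.** *Let $n\ge2$ and $0<s\le1/(n-1)$, $s<1$. Put $p=2/(1+s)$. Then for all $f\in L^p(X)$,*
$$\|A_sf\|_{p'}\le C_n(s)\,\|f\|_p.$$
*There is equality if and only if $f$ is a complex multiple of a $G$-translate, in $I(s\rho)$, of the function $1$.*

A random flag is obtained by choosing $E_1,E_2,\dots$ in turn, with $E_i/E_{i-1}$ uniform in $\mathbb P(F^n/E_{i-1})$. Let $\|f\|_{(p_1,\dots,p_{n-1})}$ be the mixed norm obtained by taking first the $L^{p_{n-1}}$-norm in $E_{n-1}$, then the $L^{p_{n-2}}$-norm in $E_{n-2}$, and so on.

For $n\ge3$, let $Z$ be the space of pairs $(x,\ell)=(E_1,E_2)$, consisting of a point and a line through it in $\mathbb P(F^n)$. We use the same notation for mixed norms on $Z$.

**III.1. Lemma.** *Put $u=2/(1+(n-1)s)$. For $\Phi\ge0$ on $Z$,*
$$\Big(\int_Y\|\Phi(\cdot,\ell)\|_{L^u(\ell)}^2\,d\ell\Big)^{1/2}\le\|\Phi\|_{(p,p')}.$$
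*Suppose that both sides are $1$, and put $\psi(x)=\|\Phi(x,\cdot)\|_{p'}$. Then $\psi^pdx$ is a $G$-translate of $dx$. If moreover $\psi=1$, then $\Phi=1$.*

*Proof.* We may assume that $\int\psi^p=1$. Note that $ps=2-p$. Write $\Phi=\psi^{ps}\Psi$, with $\Psi=0$ where $\psi=0$. Then
$$\int_Z\Psi^{p'}=\int\psi^{(p-1)p'}=1.$$
Put $\varphi=\psi^{2p/n}$, so that $\|\varphi\|_{n/2}=1$. Since $1/u=ns/2+1/p'$, Hölder's inequality on $\ell$ gives
$$\|\Phi(\cdot,\ell)\|_u\le\mathcal R\varphi(\ell)^{ns/2}\,\|\Psi(\cdot,\ell)\|_{p'}.$$
Since $1/2=s/2+1/p'$, Hölder's inequality on $Y$ bounds the $L^2$-norm of the right side by $\|\mathcal R\varphi\|_n^{ns/2}$. This is at most $1$ by Theorem II.

If there is equality, Theorem II gives the assertion about $\psi^p=\varphi^{n/2}$. Suppose also that $\psi=1$. Equality in the first Hölder inequality makes $\Phi$ a function of $\ell$ alone, and equality in the second makes it constant. $\square$

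**III.2. Lemma.** *For $n\ge3$ and $f\ge0$ on $X$,*
$$\|T_1f\|_{(p',p,p',\dots,p')}\le\|f\|_{(p,p',p',\dots,p')}.$$
*Let $\Phi(x,\ell)$ be the $L^{p'}$-norm of $f(x,\ell,\cdot)$ on the flags of $F^n/\ell$. If the two sides are equal and finite, then $\Phi$ gives equality in Lemma III.1.*

*Proof.* The operator $T_1$ moves only $x$, along $\ell$. By Minkowski's integral inequality, the left side is at most $\|T_1\Phi\|_{(p',p)}$. The right side is $\|\Phi\|_{(p,p')}$.

Apply (4) on each line, with $(n-1)s\le1$ in place of $s$. (When $(n-1)s=1$ the kernel is constant, $u=1$, and (4) is trivial.) For any $\Theta\ge0$ on $Z$ we obtain
$$\int_Z\Theta\cdot T_1\Phi\le\int_Y\|\Theta(\cdot,\ell)\|_u\|\Phi(\cdot,\ell)\|_u\,d\ell\le\|\Theta\|_{(p,p')}\Big(\int_Y\|\Phi(\cdot,\ell)\|_u^2\,d\ell\Big)^{1/2}.$$
The last step uses the Cauchy–Schwarz inequality and Lemma III.1 for $\Theta$. The norms of types $(p,p')$ and $(p',p)$ are dual. Hence, by Lemma III.1 for $\Phi$,
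$$\|T_1\Phi\|_{(p',p)}\le\Big(\int_Y\|\Phi(\cdot,\ell)\|_u^2\,d\ell\Big)^{1/2}\le\|\Phi\|_{(p,p')}.$$
This proves both assertions. $\square$

*Proof of Theorem III.* The kernel of $A_s$ is positive. So we may assume that $f\ge0$, and a function which gives equality has constant argument. We use induction on $n$. For $n=2$ the inequality is (4). Equality there forces equality in Theorem I for $f$, since (4) was deduced from that theorem by the Cauchy–Schwarz inequality.

Let $n\ge3$, and put $f_1=\mathcal A'f$, in the notation of Proposition 2. The induction hypothesis, applied in each $F^n/E_1$, gives
$$\|f_1\|_{(p,p',\dots,p')}\le\|f\|_p.$$

Let $N_i$ be the mixed norm with exponent $p$ in the $i$-th place and $p'$ in all the others. Let $N_n$ be the $L^{p'}$-norm. For fixed $E_1,\dots,E_{i-1}$, the operator $T_i$ is the operator $T_1$ of the space $F^n/E_{i-1}$, whose dimension is $n-i+1$. Hence
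$$N_{i+1}(T_ih)\le N_i(h)\qquad(h\ge0).$$
This follows from Lemma III.2 for $i\le n-2$, and from (4) for $i=n-1$. By Proposition 2,
$$\|\mathcal Af\|_{p'}=N_n(T_{n-1}\cdots T_1f_1)\le N_1(f_1)\le\|f\|_p.$$
This is the inequality of the theorem. The function $1$ gives equality, and so do its translates, because $\mathcal A$ intertwines two isometric actions.

Conversely, let $\|\mathcal Af\|_{p'}=\|f\|_p=1$. Then there is equality at every step. Let $\Phi$ and $\psi$ be attached to $f_1$ as in Lemmas III.2 and III.1. For almost every $x$ we have $\psi(x)=\|f_1(x,\cdot)\|_{p'}=\|f(x,\cdot)\|_p$. So $\psi^pdx$ is the image of $f^pdE$ on $\mathbb P(F^n)$. By Lemma III.1 it is a translate of $dx$. Replacing $f$ by a translate, we may assume that $\psi=1$. Then $\Phi=1$, by the same lemma.

By the induction hypothesis, for almost every $x$ the function $f(x,\cdot)^p$ is the density of the translate of the standard measure on the flags of $F^n/x$ by some $g_x\in\mathrm{GL}(F^n/x)$. The function $f_1(x,\cdot)^{p'}$ is the same density, because $\mathcal A'$ is an intertwining operator on this fibre and fixes $1$.

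The image of this measure on $\mathbb P(F^n/x)$ has density $\Phi(x,\cdot)^{p'}=1$. So $g_x$ preserves the standard measure of $\mathbb P(F^n/x)$. Hence $\|g_x^{-1}y\|/\|y\|$ does not depend on $y$, and $g_x$ preserves the standard lattice up to a scalar. Thus $f(x,\cdot)=1$ for almost every $x$. $\square$
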